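# Splines of non-uniform bi-degree on T-meshes: A short proof of the dimension bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Splines on T-meshes can be refined locally in both mesh size and polynomial degree, and the dimension of the resulting space decides whether a linearly independent family of splines is a basis. Toshniwal, Mourrain and Hughes (2019) used homological algebra to bound this dimension from below and above, and gave conditions under which the bounds agree. We prove their theorems using rank–nullity, Taylor expansion and the Euler–Poincaré formula. The lower bound comes from moving polynomials along edges to the corner of a face. The upper bound comes from counting the leading terms of the jumps of a spline. The argument does not need their assumption that the regions of high degree have no holes. We also derive their maximal-segment estimates from a single propagation rule.

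*Keywords:* Smooth splines, T-meshes, Non-uniform degrees, Dimension formula, Smoothing cofactors

## 1. Introduction

In geometric design and isogeometric analysis, resolution is often needed in only a small part of the domain. T-meshes provide it by subdividing individual faces, and non-uniform bi-degrees provide it by enlarging the polynomial space on individual faces. With either device the dimension of the spline space becomes hard to predict, and it may depend on the coordinates of the mesh as well as on its combinatorics [4].

For uniform bi-degree, Mourrain [5] obtained combinatorial bounds with the homological method of Billera [1] and Schenck and Stillman [6]. A second approach is the smoothing cofactor method [9], which takes the jumps across edges as unknowns. It was applied to T-meshes in [3], and recently by Zhao, Deng and Wu [10], who determined the dimension for rectangular domains when the degrees exceed twice the orders of smoothness. Huang [2] reduces Mourrain's correction term by successively eliminating segments of large weight.

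Non-uniform bi-degrees were treated by Toshniwal, Mourrain and Hughes [8], and Toshniwal and DiPasquale [7] later used the same complex to study reductions of smoothness. The main results of [8] are a lower bound, an upper bound and a criterion for equality (Theorems 6.4, 6.5 and 7.2; we use the numbering of the March 2019 preprint). We know of no other proof of them. The one in [8] homogenizes the problem, builds a tower of truncated complexes, and combines two families of long exact sequences with an estimate for connecting maps. Effective use of the upper bound then requires a presentation by half-edges, an initial module and two further families of relations.

Here we prove these results directly. Since the bounds are inequalities, it is enough to span one cokernel and to embed one kernel, and none of the machinery just listed is needed. We retain the decomposition by degree from [8] and the use of jumps from the cofactor method. Moving a coefficient along a path of edges is also standard, and appears in [5, 8]. Our contribution is the direct argument assembled from these ingredients, together with a propagation rule that replaces the additional relations of [8]. No result of [8] is used.

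Sections 2 and 3 contain the definitions. Section 4.1 proves the two bounds (Theorems 4.2 and 4.3), and Section 4.2 proves the maximal-segment estimates. Section 5 treats equality (Theorem 5.1), and Section 6 gives examples.

## 2. Planar T-meshes and polynomials

### 2.1. T-meshes

**Definition 2.1 (T-mesh).** A T-mesh is a finite cell complex in $\mathbb R^2$ whose faces $\sigma$ are closed axis-aligned rectangles and whose edges $\tau$ are closed axis-aligned segments. Its vertices $\gamma$ are the endpoints of the edges. A side of a face may consist of several edges.

We write $\Omega$ for the union of the faces and assume that its interior is connected. An edge or vertex is *interior* if it is not contained in $\partial\Omega$.

### 2.2. Splines on T-meshes

Let $\mathcal P_{(a,b)}\subset\mathbb R[s,t]$ be the space of polynomials of bi-degree at most $(a,b)$. It is zero if $a$ or $b$ is negative. Fix $\mathbf m\in\mathbb Z_{\ge0}^2$ and degree deficits
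$$(0,0)=\Delta\mathbf m_0<\Delta\mathbf m_1<\dots<\Delta\mathbf m_l$$
with consecutive differences in $\{(1,0),(0,1),(1,1)\}$. Put
$$L_i=\mathcal P_{\mathbf m-\Delta\mathbf m_i}\quad(0\le i\le l),\qquad L_{l+1}=0 .$$
Each face has an index $d(\sigma)\in\{0,\dots,l\}$, and the value $l$ occurs. The index of an edge or vertex is the least index of a face containing it. For every cell $c$, put $P_c=L_{d(c)}$.

Each interior edge has a smoothness $r(\tau)\in\mathbb Z_{\geq 0}$, and collinear interior edges that meet have the same smoothness. Let $\Delta_\tau=(s-s_0)^{r(\tau)+1}$ if $\tau$ lies on $s=s_0$, and $\Delta_\tau=(t-t_0)^{r(\tau)+1}$ if it lies on $t=t_0$. At an interior vertex $\gamma$ where a vertical edge $\tau_v$ meets a horizontal edge $\tau_h$, put $\mathbf r_\gamma=(r(\tau_v),r(\tau_h))$.

**Definition 2.2 (Spline space).** The space $\mathcal S$ consists of the families $(f_\sigma)\in\bigoplus_\sigma P_\sigma$ that are $C^{r(\tau)}$ across every interior edge $\tau$. Equivalently, $\Delta_\tau$ divides the difference of the two pieces adjacent to $\tau$.

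**Remark 2.3 (Local monomials).** The *local monomials* at $\gamma=(s_0,t_0)$ are $x^jy^k$, where $x=s-s_0$ and $y=t-t_0$. Every $\mathcal P_{(a,b)}$ is spanned by a set of them, and so is every ideal $(\Delta_\tau)$ with $\gamma\in\tau$. Sums and intersections of such spaces correspond to unions and intersections of sets of monomials. In particular, intersection distributes over sum. The same holds for images of such spaces in $L_{i-1}/L_i$.

## 3. Topological complexes

### 3.1. Definitions

Sums over $\tau$ and $\gamma$ will run over interior edges and interior vertices. Put
$$I_\tau=P_\tau\cap(\Delta_\tau),\qquad I_\gamma=\sum_{\tau\ni\gamma}I_\tau .$$
Orient the faces counter-clockwise and the edges arbitrarily. Write $[c]p$ for the polynomial $p$ placed on the cell $c$, with $[c]=0$ when $c\subset\partial\Omega$. The cellular boundary $\partial$ satisfies $\partial^2=0$. It induces the complex
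$$\mathcal Q_2=\bigoplus_\sigma[\sigma]P_\sigma\ \xrightarrow{\ \bar\partial_2\ }\ \mathcal Q_1=\bigoplus_\tau[\tau]P_\tau/I_\tau\ \xrightarrow{\ \bar\partial_1\ }\ \mathcal Q_0=\bigoplus_\gamma[\gamma]P_\gamma/I_\gamma$$
and the map
$$\partial:\ \mathcal I_1=\bigoplus_\tau[\tau]I_\tau\ \longrightarrow\ \mathcal I_0=\bigoplus_\gamma[\gamma]I_\gamma .$$
By definition, $\mathcal S=\ker\bar\partial_2$. We compare its dimension with
$$\chi=\dim\mathcal Q_2-\dim\mathcal Q_1+\dim\mathcal Q_0 ,$$
which can be evaluated by counting local monomials.

### 3.2. Decomposition by degree

For each *level* $i=1,\dots,l+1$, put $M_i=L_{i-1}/L_i$ and $\mu_i=\dim M_i$. Given a subspace $V\subseteq L_0$, let $V_{[i]}$ be the image of $V\cap L_{i-1}$ in $M_i$. Then
$$\dim V=\sum_i\dim V_{[i]} .\tag{3.1}$$
The definition applies componentwise to subspaces of a direct sum of copies of $L_0$, and (3.1) still holds. The boundary induces maps
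$$\partial_{[i]}:\mathcal I_{1,[i]}\to\mathcal I_{0,[i]},\qquad h_i:=\dim\operatorname{coker}\partial_{[i]} .$$

**Definition 3.1 (Active regions).** A cell $c$ is *active* at level $i$ if $d(c)<i$. The union of the active faces is $\Omega_i$. An *island* of level $i$ is a connected component of $\Omega_i$ disjoint from $\partial\Omega$. We denote the number of these islands by $N_i$, and the number of relative holes by
$$\pi_i=\dim H_1(\Omega_i,\Omega_i\cap\partial\Omega;\mathbb R).$$

Thus $P_c\supseteq L_{i-1}$ if $c$ is active, and $P_c\subseteq L_i$ otherwise. Level $l+1$ has no islands. Islands of different levels are counted separately.

**Definition 3.2 (Defect of an island).** In each island $K$, choose a corner $\gamma_K$ of one of its faces. If $K$ has level $i$, let $E_K$ be the set of local monomials $x^jy^k$ at $\gamma_K$ that lie in $L_{i-1}\setminus L_i$ and satisfy $(j,k)\le\mathbf r_{\gamma_K}$ entrywise. Put $\varepsilon_K=\#E_K$, so that $0\le\varepsilon_K\le\mu_i$.

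**Remark 3.3 (Notation of [8]).** Our spaces are the bi-degree $\mathbf m$ pieces of the modules in [8], with the homogenizing variables $u,v$ set to $1$. In particular, $\chi=\chi(\mathcal Q)_{\mathbf m}$ and $h_i=\dim H_0(\mathcal I_{[i]})_{\mathbf m}$. In bi-degree $\mathbf m$, the complex $\mathcal C_{[i]}$ of [8] is the cellular complex of $(\Omega_i,\Omega_i\cap\partial\Omega)$ with coefficients in $M_i$. Hence $\dim H_0(\mathcal C_{[i]})_{\mathbf m}=N_i\mu_i$. The standing Assumption 3.7 of [8] says that every $\pi_i$ is zero.

## 4. Bounds on the dimension of $\mathcal S$

### 4.1. Lower and upper bounds

The lower bound takes its simplest form under the following hypothesis from [8].

**Configuration 4.1.** For $1\le i\le l$, we have $\mathbf m-\Delta\mathbf m_i\ge\mathbf r_\gamma$ at the interior vertices $\gamma$ active at level $i$.

**Theorem 4.2 (Lower bound).** *Summing over the islands of all levels,*
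$$\dim\mathcal S\ \ge\ \chi-\sum_K\varepsilon_K\ \ge\ \chi-\sum_{i=1}^{l+1}N_i\mu_i .$$
*In Configuration 4.1, $\dim\mathcal S\ge\chi$.*

*Proof.* Let $G=\operatorname{coker}\bar\partial_1$. Since $\operatorname{rank}\bar\partial_2+\operatorname{rank}\bar\partial_1\le\dim\mathcal Q_1$, we have $\dim\mathcal S\ge\chi-\dim G$. Let $G'\subseteq G$ be the span of the classes $[\gamma_K]q$ with $q\in E_K$, over all islands $K$. It suffices to show that $G'=G$.

We prove by descending induction on $i$ that $[\gamma]p\in G'$ for all $\gamma$ and all $p\in P_\gamma\cap L_i$. This is trivial for $i=l+1$. Assume it for $i$, and take $p\in P_\gamma\cap L_{i-1}$. We may suppose that $\gamma$ is active at level $i$, since otherwise $p\in L_i$.

Let $K$ be the component of $\Omega_i$ containing $\gamma$. Its edges form a connected graph, and $p\in P_\tau$ for each of them. The relations $\partial([\tau]p)=0$ in $G$ therefore give $[\gamma]p=[\gamma']p$ for every vertex $\gamma'$ of $K$. If $K$ meets $\partial\Omega$, this class is zero. Otherwise take $\gamma'=\gamma_K$ and expand $p$ in local monomials $q=x^jy^k\in L_{i-1}$.

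- If $(j,k)\not\le\mathbf r_{\gamma_K}$, then $q\in I_{\gamma_K}$, because the corner $\gamma_K$ has active edges in both directions. So $[\gamma_K]q=0$.
- If $q\in L_i$, then $[\gamma_K]q\in G'$ by induction.
- In the remaining case, $q\in E_K$.

This completes the induction. Finally, in Configuration 4.1 every $E_K$ is empty. ∎

**Theorem 4.3 (Upper bound).**
$$\dim\mathcal S\ \le\ \chi+\sum_{i=1}^{l+1}\bigl(h_i-N_i\mu_i+\pi_i\mu_i\bigr).$$

*Proof.* The jumps $\partial f$ of a spline $f$ lie in $W=\ker(\partial:\mathcal I_1\to\mathcal I_0)$. If they vanish, then $f$ is a single polynomial in $\bigcap_\sigma P_\sigma=L_l$. Hence $\dim\mathcal S\le\mu_{l+1}+\dim W$. Since $W_{[i]}\subseteq\ker\partial_{[i]}$, rank–nullity gives
$$\dim W_{[i]}\le\dim\mathcal I_{1,[i]}-\dim\mathcal I_{0,[i]}+h_i .$$
Summing with (3.1), we obtain
$$\dim\mathcal S\le\mu_{l+1}+\dim\mathcal I_1-\dim\mathcal I_0+\sum_ih_i .\tag{4.1}$$

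Let $e_i$ be the alternating count of the faces, interior edges and interior vertices active at level $i$. By the Euler–Poincaré formula for $(\Omega_i,\Omega_i\cap\partial\Omega)$, we have $e_i=N_i-\pi_i+\beta_i$, where $\beta_i\ge0$ is the second Betti number of this pair. Moreover $\beta_{l+1}\ge1$, because the sum of all faces is a relative cycle. Now $\dim P_c$ is the sum of the $\mu_i$ over the levels at which $c$ is active. Therefore
$$\chi-\dim\mathcal I_1+\dim\mathcal I_0=\sum_ie_i\mu_i\ \ge\ \mu_{l+1}+\sum_i(N_i-\pi_i)\mu_i .$$
Substituting this into (4.1) proves the theorem. ∎

Theorem 4.2 contains Theorems 6.2 and 6.4 of [8]. When all $\pi_i$ vanish, Theorem 4.3 is Theorem 6.5 of [8].

### 4.2. Maximal segments

To apply the upper bound, we need estimates for $h_i$. Fix a level $i$.

A *segment* is a maximal connected union of collinear active interior edges. It is *interior* if it is disjoint from $\partial\Omega$. Two distinct segments *cross* if they meet, possibly at an endpoint; they are then perpendicular. All edges $\tau$ of a segment $\rho$ have the same $r(\tau)$, $\Delta_\tau$ and $I_{\tau,[i]}$, which we denote by $r(\rho)$, $\Delta_\rho$ and $J_\rho$. Thus $J_\rho$ is the image of $L_{i-1}\cap(\Delta_\rho)$ in $M_i$.

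For $p\in J_\rho$, the class $[\gamma]p\in\operatorname{coker}\partial_{[i]}$ is the same at every vertex $\gamma$ of $\rho$. Call it $[\rho]p$. It follows that
$$\begin{aligned}[\rho]p&=0&&\text{if $\rho$ is not interior,}\\ [\rho]p&=[\eta]p&&\text{if $\rho$ crosses $\eta$ and }p\in J_\rho\cap J_\eta .\end{aligned}\tag{4.2}$$
These classes span the cokernel, because $I_{\gamma,[i]}=\sum_{\tau\ni\gamma}I_{\tau,[i]}$ by Remark 2.3, and inactive edges contribute zero.

**Definition 4.4 (Propagation).** For a set $X$ of interior segments, let $(Z_\eta(X))_\eta$ be the smallest family of subspaces $Z_\eta\subseteq J_\eta$ such that:

1. $Z_\eta=J_\eta$ if $\eta\in X$ or $\eta$ is not interior;
2. $Z_\zeta\cap J_\eta\subseteq Z_\eta$ whenever $\zeta$ crosses $\eta$.

As in [5], fix any ordering of the interior segments. Let $X_\rho$ be the set of those preceding $\rho$.

**Proposition 4.5.** *For every $X$ and $\eta$, we have $[\eta]Z_\eta(X)\subseteq\sum_{\zeta\in X}[\zeta]J_\zeta$. Consequently,*
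$$h_i\le\sum_{\rho\text{ interior}}\dim\bigl(J_\rho/Z_\rho(X_\rho)\bigr).$$

*Proof.* By (4.2), the subspaces $\{p\in J_\eta:[\eta]p\in\sum_{\zeta\in X}[\zeta]J_\zeta\}$ satisfy both rules. This proves the inclusion. Now add up the spaces $[\rho]J_\rho$ in order. Each raises the dimension by at most $\dim(J_\rho/Z_\rho(X_\rho))$, and together they span the cokernel. ∎

The rest of this subsection shows that Proposition 4.5 contains the estimates of [8].

Write $L_{i-1}=\mathcal P_{(a,b)}$ and, for $i\le l$, write $L_i=\mathcal P_{(a',b')}$, where $a-a',b-b'\in\{0,1\}$. For $i\le l$, let $A_\rho\subseteq M_i$ be the image of $\mathcal P_{(a,b')}$ if $\rho$ is vertical, and of $\mathcal P_{(a',b)}$ if $\rho$ is horizontal. This space depends only on the direction of $\rho$.

**Lemma 4.6.** *Let $i\le l$ and $J_\zeta\ne0$. Then $A_\zeta\subseteq J_\zeta$, and every $\eta$ crossing $\zeta$ satisfies*
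$$J_\eta=(A_\eta\cap J_\eta)+(J_\zeta\cap J_\eta).$$

*Proof.* By symmetry, let $\zeta$ be vertical. Then $r(\zeta)<a$, and
$$s^at^k\equiv\Delta_\zeta\,s^{a-r(\zeta)-1}t^k\pmod{\mathcal P_{(a-1,k)}} .$$
Taking $k\le b'$ gives $A_\zeta\subseteq J_\zeta$. Taking $k\le b$ gives $M_i=A_\eta+J_\zeta$. Intersect this equality with $J_\eta$, using Remark 2.3 at the crossing. ∎

Fix an interior segment $\rho$. Let $B$ be the set of segments that cross some $\zeta'\in X_\rho$ with $J_{\zeta'}\ne0$. For $i\le l$ and any segment $\zeta$, put
$$U_\zeta=\sum_{\eta\in B,\ \eta\text{ crosses }\zeta}A_\zeta\cap J_\zeta\cap J_\eta .$$
Let $D_\rho\subseteq J_\rho$ be the sum of the following spaces, of which only (a) is used when $i=l+1$:

- (a) $J_\rho\cap J_\eta$, where $\eta$ crosses $\rho$ and either precedes it or is not interior;
- (b) $U_\rho$;
- (c) $J_\rho\cap J_\zeta$, where $\zeta$ crosses $\rho$, $U_\zeta=A_\zeta\cap J_\zeta$, and either $A_\zeta=M_i$ or $\zeta\in B$.

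**Corollary 4.7.** $\displaystyle h_i\le\sum_{\rho\text{ interior}}(\dim J_\rho-\dim D_\rho)$.

*Proof.* Write $Z_\eta=Z_\eta(X_\rho)$. We show that $D_\rho\subseteq Z_\rho$. One application of rule 2 gives (a).

Suppose that $\eta$ crosses both $\zeta$ and some $\zeta'\in X_\rho$ with $J_{\zeta'}\ne0$. By Lemma 4.6, $A_\zeta=A_{\zeta'}\subseteq Z_{\zeta'}$. Applying rule 2 from $\zeta'$ to $\eta$, and then from $\eta$ to $\zeta$, gives $A_\zeta\cap J_\eta\cap J_\zeta\subseteq Z_\zeta$. So $U_\zeta\subseteq Z_\zeta$ for every $\zeta$, which gives (b).

In case (c) we now have $A_\zeta\cap J_\zeta\subseteq Z_\zeta$. This forces $Z_\zeta=J_\zeta$, directly if $A_\zeta=M_i$, and by rule 2 and Lemma 4.6 if $\zeta\in B$. One more application of rule 2 gives (c). ∎

**Remark 4.8.** Part (a) alone gives Proposition 6.8 of [8]. Their Corollary 6.12 uses a larger space $\mathfrak D^\rho_{[i],\mathbf m}\subseteq\mathfrak M_{[i]}(-\boldsymbol\delta(\rho))_{\mathbf m}$.

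Multiplying by $\Delta_\rho$ and setting $u=v=1$ identifies $\mathfrak M_{[i]}(-\boldsymbol\delta(\rho))_{\mathbf m}$ with $J_\rho$. By Remark 2.3, the multiples of $\Delta_\eta$ become $J_\rho\cap J_\eta$, and the multiples of their $\mathbf u^{\Delta\mathbf p_\rho}$ become $A_\rho\cap J_\rho$. The terms of $\mathfrak D^\rho_{[i],\mathbf m}$ indexed by their sets $\Gamma$, $\Upsilon$ and $\Theta$ then lie in (a), (b) and (c), respectively, for the following reasons.

- The spanning condition defining $\Upsilon_{[i]}(\zeta,\mathbf m)$, with the ordering condition in $\Theta$, gives $U_\zeta=A_\zeta\cap J_\zeta$.
- The case $\Delta\mathbf p_\zeta=\mathbf 0$ gives $A_\zeta=M_i$.
- A condition $r(\zeta')\le r(\zeta)$ on parallel segments gives $J_{\zeta'}\ne0$, unless $J_\zeta=0$ and the terms concerned vanish.

Thus Corollary 4.7 implies Corollary 6.12 of [8].

## 5. Configurations with stable dimension

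The first criterion for the bounds to agree is Theorem 7.2 of [8].

**Theorem 5.1.** *In Configuration 4.1, suppose that $\pi_i=0$ and $h_i=N_i\mu_i$ for all $i$. Then $\dim\mathcal S=\chi$.*

*Proof.* The bounds in Theorems 4.2 and 4.3 both equal $\chi$. ∎

Propagation gives a variant that needs neither an ordering nor Configuration 4.1.

**Corollary 5.2.** *At each level, let $X$ consist of the two segments through $\gamma_K$ for every island $K$ of that level. Suppose that, at every level, $\pi_i=0$ and $Z_\eta(X)=J_\eta$ for all $\eta$. Then*
$$\dim\mathcal S=\chi-\sum_K\varepsilon_K .$$

*Proof.* By Proposition 4.5, the spaces $[\gamma_K]I_{\gamma_K,[i]}$, for the islands $K$ of level $i$, span $\operatorname{coker}\partial_{[i]}$. Counting local monomials gives $\dim I_{\gamma_K,[i]}=\mu_i-\varepsilon_K$. Hence $\sum_i(h_i-N_i\mu_i)\le-\sum_K\varepsilon_K$, and Theorems 4.2 and 4.3 apply. ∎

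These hypotheses can often be checked from incidences and smoothness orders alone, by means of segment weights. The next lemma supplies the weight criteria of [8, Corollary 6.10 and Lemma 7.5]. Its proof is the classical apolarity argument used in [5, Section 1.3].

**Lemma 5.3 (Weights).** *Let $\Lambda$ be a set of segments crossing a vertical segment $\rho$, and put $\omega(n)=\sum_{\eta\in\Lambda}\max\{n-r(\eta),0\}$.*

1. *If $\omega(b)>b$, then $J_\rho=\sum_{\eta\in\Lambda}J_\rho\cap J_\eta$.*
2. *If $i\le l$ and $\omega(b')>b'$, then $A_\rho\cap J_\rho=\sum_{\eta\in\Lambda}A_\rho\cap J_\rho\cap J_\eta$.*

*For horizontal $\rho$, the same holds with $a,a'$ in place of $b,b'$.*

*Proof.* Let $n=b$ or $n=b'$, respectively. We may assume $n\ge0$. Suppose a linear form $\lambda$ on $\mathbb R[t]_{\le n}$ vanishes on the multiples of each $\Delta_\eta=(t-t_\eta)^{r(\eta)+1}$. The polynomial $g(z)=\lambda((t-z)^n)$ has degree at most $n$ and vanishes to order at least $n-r(\eta)$ at each of the distinct points $t_\eta$. So $g=0$, and hence $\lambda=0$. The multiples of the $\Delta_\eta$ therefore span $\mathbb R[t]_{\le n}$. Multiply by $\Delta_\rho s^j$ for $0\le j<a-r(\rho)$, and pass to $M_i$. ∎

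## 6. Examples

The first example illustrates propagation, the second explains the use of corners, and the third concerns holes.

**Example 6.1 (An island).** Divide $[0,3]^2$ by the segments
$$\{1\}\times[0,3],\qquad[1,3]\times\{2\},\qquad\{2\}\times[0,2],\qquad[0,2]\times\{1\}.$$
Take $r=1$, with bi-degree $(4,4)$ on $[1,2]^2$ and $(3,3)$ elsewhere, and $l=1$. This is Example 7.3(b) of [8]. There are no relative holes, and level $2$ has no interior segments.

At level $1$, the central face is an island with $\varepsilon_K=0$. Let $X$ consist of its left and bottom sides, and let $\rho$ be its right side. Propagate $A_\rho$ from the left side along both the top and the bottom. Since $\omega(3)=4$, Lemma 5.3 gives $A_\rho\cap J_\rho\subseteq Z_\rho$. As $\rho$ crosses the bottom side, Lemma 4.6 then gives $Z_\rho=J_\rho$. The top side is symmetric. By Corollary 5.2,
$$\dim\mathcal S=\chi=105-80+16=41 .$$

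**Example 6.2 (A T-junction).** Take a bicubic face $[0,2]\times[1,2]$ above two biquadratic unit squares, with $r=1$ and $l=1$. There are no islands, relative holes or interior segments. Hence
$$\dim\mathcal S=\chi=34-22+6=18 .$$

At $\gamma=(1,1)$, only the horizontal edges are active at level $1$. Thus $\dim I_{\gamma,[1]}=5<7=\mu_1$, although Configuration 4.1 holds. The vertex formulas in [8, Proposition 3.10(e) and Corollary 3.11(a)] presuppose active edges in both directions, so they do not apply at such a vertex. Moving to a corner avoids this difficulty.

One could instead enlarge $I_\gamma$ to match those formulas. Theorems 4.2, 4.3 and 5.1 hold for that convention too, since their proofs use only $\sum_{\tau\ni\gamma}I_\tau\subseteq I_\gamma\subseteq P_\gamma$.

**Example 6.3 (A relative hole).** Take three squares in a row with bi-degrees $(1,1)$, $(2,2)$ and $(1,1)$, with $r=2$ and $l=1$. Every spline is a global bilinear polynomial, so $\dim\mathcal S=4$. Here $\chi=17-18=-1$, all $h_i$ and $N_i$ vanish, $\pi_1\mu_1=5$ and $\pi_2=0$. The bound of Theorem 4.3 is attained, and it would be false without the term $\pi_i\mu_i$.

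## 7. Conclusions

The dimension bounds of Toshniwal, Mourrain and Hughes follow from two elementary observations. A polynomial placed at a vertex can be moved to the boundary or to the corner of a face, and the leading terms of the jumps of a spline satisfy the vertex equations of their own level. The resulting proof allows relative holes, and for $\dim\mathcal S\ge\chi$ it needs the degree condition at only one corner of each island. The numbers $h_i$ may still depend on the geometry of the mesh. It would be useful to characterize the meshes for which propagation determines them exactly.
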